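\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\title{Equidistribution and extremal spacings for\\ Kakutani's process in every dimension}
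\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kakutani's process in dimension $d$ repeatedly inserts a random point into the largest empty ball. For $d=1$ it is a branching process in disguise, and its limit theory is classical. For $d\ge2$ empty balls overlap and the branching structure is lost. We prove that in every dimension the points are equidistributed and that $n$ times the volume of the largest empty ball converges to a constant, in both cases almost surely and at a polynomial rate. On the torus we show that the number of steps needed to reach a given resolution is, after removal of finitely many oscillating powers, asymptotically normal. We also obtain an exponential limit for the smallest spacing, and show that in high dimensions the process produces coverings which meet Rogers' bound. The proofs use a locality estimate, regeneration behind a shell of points, and quasi-compactness of a rescaled transition semigroup.
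\end{abstract}

\section{Kakutani's process in higher dimensions}

\subsection{Main results}

Place points $x_1,x_2,\ldots$ in a region $D$ one at a time, each uniformly at random in the largest ball of $D$ that contains no earlier point. Let $M_n$ be the volume of the largest empty ball after $n$ steps. This is the multivariate maximal spacing of~\cite{janson}. Let
\[
m_n:=\min_{1\le i<j\le n}|x_i-x_j|,\qquad N_v:=\min\{n: M_n\le v\}.
\]
For $D=(0,1)$ we have Kakutani's interval-splitting process, for which the following is known~\cite{lootgieter,vanzwet,pyke,pvz,dw}.

\begin{proposition}[Lootgieter; van Zwet; Pyke; Pyke \& van Zwet; Daly \& Wade]\label{prop:one}
Let $D=(0,1)$. Almost surely, $(x_n)$ is equidistributed and $nM_n\to2$. Moreover, $n^{3/2}(M_n-2/n)$ is asymptotically normal, and $n^2m_n/2$ is asymptotically exponential with mean~$1$.
\end{proposition}

The equidistribution statement is known as Kakutani's conjecture. We develop the corresponding theory for $d\ge2$, which we assume from now on. Write $B(y,r)$ for an open ball, $B_r:=B(0,r)$, $|A|$ for volume, and $\kappa:=|B_1|$. We allow the position of the new point relative to its ball to have any density $f$ on $B_1$ with
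\[
0<\inf f\le\sup f<\infty .
\]
By a \emph{domain} we mean either the torus $\R^d/\Z^d$ with a finite non-empty set removed, or a bounded open set $D\subset\R^d$ of volume~$1$ such that, for some $c>0$,
\begin{equation}\label{eq:boundary}
|\{y\in D:\dist(y,D^{\mathrm c})<\eta\}|=O(\eta^c),\text{ as }\eta\to0 .
\end{equation}
Convex sets and Lipschitz domains satisfy~\eqref{eq:boundary}, as does the punctured torus.

\begin{theorem}\label{thm:lln}
There is a constant $\mu=\mu(d,f)\in[1,\infty)$ with the following property. For every domain $D$ there exists $\beta>0$ such that, almost surely,
\[
nM_n=\mu+O(n^{-\beta}),\quad\text{and}\quad
\sup_A\biggl|\frac1n\sum_{i=1}^n\1{x_i\in A}-|A\cap D|\biggr|=O(n^{-\beta}),
\]
where the supremum is over all axis-parallel boxes.
\end{theorem}

Our second result describes the fluctuations. It is stated for $N_v$, which carries the same information as $M_n$ because $\{M_n\le v\}=\{N_v\le n\}$.

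\begin{theorem}\label{thm:clt}
There exist a finite set $\Theta\subset\{\theta\in\mathbb C:\frac12\le\Re\theta<1\}$, an integer $k\ge0$ and a constant $\sigma\in(0,\infty)$, all depending only on $d$ and $f$, such that the following holds. For the process on the punctured torus there are random polynomials $W_\theta$, $\theta\in\Theta$, for which
\[
\frac{1}{\sigma v^{-1/2}|\log v|^{k/2}}\biggl(N_v-\frac{\mu}{v}-\sum_{\theta\in\Theta}v^{-\theta}W_\theta(\log v)\biggr)
\]
converges in distribution to the standard normal law as $v\to0$. Here $k=0$ unless $\Theta$ meets the line $\Re\theta=\frac12$. If $\Theta$ is empty, then $n^{3/2}(M_n-\mu/n)$ converges to the normal law with mean $0$ and variance $\mu\sigma^2$.
\end{theorem}

\begin{remark}\label{rem:theta}
Oscillating terms of this kind occur already on the interval. If intervals are cut in proportions $U:1-U$, the role of $\Theta$ is played by the roots of $\E(U^\theta+(1-U)^\theta)=1$ in the same strip~\cite{jn,ikm}. There are no such roots when $U$ is uniform, but there are some when $U$ is sufficiently concentrated near~$\frac12$. For $d\ge2$ the set $\Theta$ comes from the spectrum of an operator (Section~\ref{sec:spectral}). We expect that it is empty for uniform $f$, but we have not proved this.
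\end{remark}

The remaining two results concern uniform insertion, for which we write $\mu=\mu_d$.

\begin{theorem}\label{thm:small}
Let $f$ be uniform. In every domain, $\frac{(d+1)\kappa}{4\mu_d}\,n^2m_n^d$ converges in distribution to the exponential law with mean~$1$.
\end{theorem}

\begin{theorem}\label{thm:rogers}
There is an absolute constant $c>0$ such that, as $d\to\infty$,
\[
cd\le\mu_d\le d\log d+d\log\log d+O(d).
\]
\end{theorem}

\begin{remark}
Putting $d=1$, $\kappa=2$ and $\mu_1=2$ in Theorem~\ref{thm:small} gives the normalisation in Proposition~\ref{prop:one}. On the torus, $nM_n$ is asymptotically the density of a covering by equal balls. The upper bound in Theorem~\ref{thm:rogers} has the form of Rogers' bound~\cite{rogers}, which Dumer~\cite{dumer} improved for balls by a factor of $2$. Here it is met by a single nested sequence at all small radii.
\end{remark}

\subsection{Notation and background}

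Formally, put $U_0:=D$, and let $\xi_1,\xi_2,\ldots$ be independent with density $f$. Given $U_{n-1}$, let $z_n$ maximise the distance to $U_{n-1}^{\mathrm c}$, and let $R_n$ be that distance. Set
\[
H_n:=B(z_n,R_n),\qquad x_n:=z_n+R_n\xi_n,\qquad U_n:=U_{n-1}\setminus\{x_n\}.
\]
We call $H_n$ the $n$th \emph{hole}; thus $M_n=\kappa R_{n+1}^d$. Ties for $z_n$ are broken lexicographically in $\R^d$, and uniformly at random on a torus, where there are finitely many candidates. Let $\cF_n$ be generated by the first $n$ steps, so that $R_n$ is $\cF_{n-1}$-measurable.

On the interval, the two sides of a division point evolve independently, and $N_v$ is the total population of a Crump--Mode--Jagers process. Daly \& Wade~\cite{dw}, whose paper is our starting point, use this independence to obtain rates for the two distributional limits in Proposition~\ref{prop:one}. Theorem~\ref{thm:clt} has the same form as the theorem of Iksanov, Kolesko \& Meiners~\cite{ikm} on general branching processes; see also~\cite{jn}. The earlier higher-dimensional versions of Kakutani's scheme that we know of~\cite{cv,smilansky} subdivide the cells of a partition, and so retain a tree. In our model a point may destroy several holes, and new holes straddle old ones. As far as we know, neither equidistribution nor the existence of $\lim nM_n$ was previously established for any $d\ge2$.

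\subsection{Related sampling and meshing processes}

For independent uniform points, $nM_n$ grows like $\log n$~\cite{janson}. At the other extreme, always inserting the centre of the hole gives \emph{farthest-point sampling}. That rule and its relaxations give covering radii which are optimal up to constant factors, but the normalised radius need not converge: in the square it can stay constant while $n$ roughly doubles~\cite{pz}. Theorem~\ref{thm:lln} shows that convergence is restored by noise of arbitrarily small variance, provided that its density is bounded above and below. Random points near circumcentres are also used in Delaunay mesh refinement~\cite{chew}; see~\cite{tinarrage} for recent bounds and experiments on deterministic refinement rules.

\subsection{Rescaling and logarithmic time}

Let $\T_\ell:=\R^d/\ell\Z^d$. A \emph{state} is a non-empty open set $U$ all of whose points are within distance $1$ of $U^{\mathrm c}$, and which is either a bounded subset of $\R^d$ or the complement of a finite set in some $\T_\ell$, $\ell\ge10$. In the second case we call it \emph{toral}. The first lines of the proof of Lemma~\ref{lem:count} show that $R_n\to0$, a.s. So after a dilation (and, on the torus, after conditioning on and discarding finitely many steps) we may assume that $U_0$ is a state. Its volume need no longer be~$1$.

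Say that step $n$ occurs at \emph{time} $t_n:=\log(1/R_n)$, and define
\[
T_t:=\#\{n:t_n<t\},\qquad U(t):=U_{T_t},\qquad Z^y_t:=\re^t(U(t)-y),\qquad Z_t:=Z^0_t .
\]
Then $(Z_t)$ is a time-homogeneous Markov process on states. We write $\E_U$ for expectation when $U_0=U$. The steps with $s\le t_n<s+1$ form \emph{generation} $s$. We also use
\[
g_t(y):=\sum_{t_n<t}\frac{\1{y\in H_n}}{|H_n|},\quad\text{which satisfies}\quad\int g_t(y)\ud y=T_t .
\]
Positive constants $C,c,\beta$ may change from line to line. They may always depend on $d$ and $f$, but depend on $U_0$ only where we say so.

\subsection{Overview of the proofs}

We study $Z_t$, the process seen through a lens that zooms in on a fixed point. This is a spatial counterpart of the tagged fragment used for interval splitting in~\cite{mp}.
\begin{itemize}
\item Over a short time the process splits into independent clusters of holes. Using the bounds of Section~\ref{sec:count}, we show in Section~\ref{sec:local} that these clusters are small. The estimate plays the part that stabilisation plays in random packing~\cite{spy}.
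\item With positive probability the process builds a prescribed shell of points, whose inside forgets the past. A drift-and-minorisation argument in the style of~\cite{mt} then couples any two initial states (Section~\ref{sec:shell}). This gives Theorems~\ref{thm:lln} and~\ref{thm:small} (Section~\ref{sec:lln}).
\item A two-norm inequality of Doeblin--Fortet type (see~\cite{hh}) leads to quasi-compactness, and so to an expansion of $\E_Ug_t(0)$ with error $o(\re^{dt/2})$ (Section~\ref{sec:spectral}).
\item We insert this expansion into the Doob martingale of $T_t$, and separate large, critical and small modes as is done for branching processes~\cite{ikm}. This gives Theorem~\ref{thm:clt} (Section~\ref{sec:clt}).
\end{itemize}
Theorem~\ref{thm:rogers} is proved in Appendix~\ref{sec:rogers}, by an energy estimate for a variant of $g_t$. The function $g_t$ itself is a relative of the soft local time of~\cite{pt}.

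\section{General position and moment bounds}\label{sec:count}

Suppose that $U_0^{\mathrm c}$ is finite in a neighbourhood of $\overline{H_n}$. Then the points of $U_{n-1}^{\mathrm c}$ on $\partial H_n$ do not lie in a hyperplane, since otherwise moving $z_n$ away from that hyperplane would give a larger empty ball. Hence \emph{$H_n$ is the circumball of a non-degenerate simplex with vertices in $U_{n-1}^{\mathrm c}$}.

\begin{lemma}\label{lem:simplex}
Fix $d$ affinely independent points and an interval $I\subset[0,2]$ of length $\eps$. The set of $x$ which form with these points a simplex of circumradius in $I$ has volume at most $C\sqrt\eps$.
\end{lemma}
\begin{proof}
Let $z$ and $r$ be the circumcentre and circumradius of the $d$ points within their hyperplane, and let $e$ be a unit normal. A sphere of radius $R$ through them has centre $z\pm\sqrt{R^2-r^2}\,e$. As $R$ ranges over $I$, each of these two centres moves by at most $2\sqrt\eps$. So $x$ is within $C\sqrt\eps$ of one of two fixed spheres.
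\end{proof}

Since $(x_1,\ldots,x_n)$ has a density, the following hold almost surely. A hole whose closure lies in $U_0$ has exactly $d+1$ points on its boundary, and is not tied with another such ball. On a torus there are no ties at all once $4R_n$ is less than the least distance between points of $U_0^{\mathrm c}$, because two distinct simplices of that size differ in an inserted vertex.

If $S$ counts the occurrences in an adapted sequence of events, and $\Sigma$ is the sum of their conditional probabilities, then the exponential supermartingale gives
\begin{equation}\label{eq:super}
\E\exp\bigl(uS-(\re^u-1)\Sigma\bigr)\le1,\text{ for }u\ge0 .
\end{equation}

\begin{lemma}\label{lem:count}
For $t\ge0$, $L\ge1$ and a point $y$, let $S$ be the number of points inserted in $B(y,L\re^{-t})$ before time $t$, and let
\[
\Gamma:=\sum_{t_n<t}\re^{-d(t-t_n)}\1{H_n\cap B(y,L\re^{-t})\ne\emptyset}.
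\]
Then $\|\Gamma\|_m+\|S\|_m\le C_mL^d$ for every $m\ge1$. Also, for every Borel set $A$,
\begin{equation}\label{eq:intensity}
\E\#\{n:t_n<t,\ x_n\in A\}\le C\re^{dt}|A| .
\end{equation}
\end{lemma}
\begin{proof}
Consider the steps of generation $s$ whose centres lie in a given ball of radius $\re^{-s}$. If $|\xi_n|\le\frac12$, then $x_n$ is at distance at least $R_n/2$ from all earlier points. By volume, at most $C$ of the steps considered have $|\xi_n|\le\frac12$. Each has this property with a fixed positive probability, given the past, so their total number has an exponential tail. In $\Gamma$, generation $t-i$ involves $O(L^d)$ such balls and has weights at most $\re^{-d(i-1)}$. Summing over $i\ge1$ gives the bound for $\Gamma$.

Given the past and $H_n$, the density of $x_n$ is at most $C\re^{dt}\re^{-d(t-t_n)}$ on $H_n$. This gives~\eqref{eq:intensity}. It also gives $\Sigma\le C\Gamma$ when $L=1$, so the bound for $S$ follows from~\eqref{eq:super} and a covering by $O(L^d)$ balls.
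\end{proof}

Fix $\gamma:=0.9d$ and the conjugate exponents $p:=1.1$ and $q:=11$; note that $\gamma p<d$. Define
\[
a(U):=\dist(0,U^{\mathrm c})\le1,\qquad V(U):=a(U)^{-\gamma}\ge1 .
\]
The point of $Z_t^{\mathrm c}$ nearest to $0$ either belongs to $\re^tU_0^{\mathrm c}$, or is some $\re^tx_n$ of norm at most~$1$. So~\eqref{eq:intensity} yields
\begin{equation}\label{eq:drift}
\E_UV(Z_t)^r\le\re^{-\gamma rt}V(U)^r+C,\text{ for }t\ge0\text{ and }1\le r\le p .
\end{equation}

\section{Independent clusters and locality}\label{sec:local}

For a state $U$ and $u>0$, let $\Omega_u(U)$ be the union of the open balls in $U$ of radius greater than $\re^{-u}$. Every hole used before time $u$ lies in one component of $\Omega_u(U)$, and its point destroys no ball in another component. Therefore \emph{up to time $u$ the components evolve independently, each as a Kakutani process in its own right}.

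We will couple two processes by giving them the same evolution on common components. For a state in $\R^d$ we only do this on components whose closure lies in $U_0$. There are almost surely no ties there, so the difference between the two tie-breaking rules is immaterial.

Call $U$ \emph{$L$-sparse} if every component of $\Omega_{1/\sqrt L}(U)$ that meets $B_L$ has diameter at most $L^{1/3}$. Removing points from $U$ preserves this property. Two states \emph{agree on $B_L$} if they have the same intersection with $B_L$ and any torus involved has side at least $10L$. Two processes are \emph{synchronised on $B_L$ at time $t$} if $Z_t$ and $Z'_t$ agree on $B_L$, and they make the same steps at time $t$ among those whose rescaled holes meet $B_L$.

\begin{lemma}\label{lem:couple}
There is $L_0\ge2$ with the following property. Suppose that $U$ and $U'$ agree on $B_L$, where $L\ge L_0$, and let $0=s_0<s_1<\cdots$ have gaps in $[1,2]$. The two processes can be coupled so that, whenever $Z_u$ is $2^uL$-sparse for all $u\le t$, they are synchronised on $B_{2^tL/2}$ at time $t$. If in addition $t$ is one of the $s_i$, then $Z_t$ and $Z_t'$ agree on $B_{2^tL}$.
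\end{lemma}
\begin{proof}
Put $L_t:=2^tL$. Cut each $[s_i,s_{i+1})$ into equal windows, so that a window starting at $t$ has length $u\in[\frac14L_t^{-1/2},L_t^{-1/2}]$. Suppose that at its start $Z_t$ and $Z_t'$ agree on $B_{L_t}$, and $Z_t$ is $L_t$-sparse. Then $\Omega_u(Z_t)$ and $\Omega_u(Z_t')$ coincide in $B_{L_t-2}$. So they have the same components meeting $B_{L'}$, where $L':=L_t-3-L_t^{1/3}$. During the window let the second process copy the first on these components, and let it use independent randomness on the others. If $L_0$ is large, then $L'\ge L_{t+u}/2$, and also $\re^uL'\ge2^uL_t$, since $(\re/2)^u\ge1+cL_t^{-1/2}$. The claim follows by induction over windows. Once the hypothesis fails at the start of a window, run the processes independently.
\end{proof}

\begin{lemma}\label{lem:sparse}
For all $m\ge1$ and $n_0\ge0$ there is a constant $C$ such that, if $t\ge0$, $L\ge1$, and $B(0,4L\re^{-t})$ contains at most $n_0$ points of $U_0^{\mathrm c}$, then
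\[
\Pr\bigl(Z_u\text{ is not $L'$-sparse for some }u\in[t,t+1],\ L'\in[L,2L]\bigr)\le CL^{-m}.
\]
Consequently, for every integer $i\ge0$,
\begin{equation}\label{eq:sparse}
\Pr\bigl(Z_{t+u}\text{ is not $2^uL$-sparse for some }u\ge i\bigr)\le C(2^iL)^{-m}.
\end{equation}
\end{lemma}
\begin{proof}
Measure lengths in units of $\re^{-t}$. Fix a large integer $j$, assume that $L$ is large in terms of $j$, and put $\eps:=L^{-1/2}$. If $Z_u$ is not $L'$-sparse, then at time $u$ there is a connected union of empty balls, of radii greater than $\re^{t-u-\eps}$, which meets $B_{2L}$ and has diameter greater than $L^{1/3}/\re$. In this union choose $y_0\in B_{2L}$ and $y_1,\ldots,y_j$ with $|y_i-y_0|=10i$.

The empty ball containing $y_i$ must receive a point $x_n$ with $u\le t_n<u+\eps$, and then $\overline{H_n}$ lies within distance $4$ of $y_i$. We obtain $j$ vertex-disjoint simplices with circumradii in $(\re^{t-u-\eps},\re^{t-u}]$, of which at least $j-n_0$ have only inserted points as vertices. Their radii all lie in one of $O(1/\eps)$ fixed intervals $I$ of length $2\eps$. The simplices all lie in one of $O(L^d)$ fixed balls $B'$ of radius $10j+5$.

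Fix $I$ and $B'$. Mark a step with $t_n<t+2$ if $x_n\in B'$ and $x_n$ forms, with $d$ points inserted earlier in $B'$, a simplex of circumradius in $I$. The last vertex of each of our $j-n_0$ simplices is marked. By Lemma~\ref{lem:simplex}, the conditional probabilities of marking have sum $\Sigma\le C\sqrt\eps\,S^d\Gamma$, where $S$ and $\Gamma$ are as in Lemma~\ref{lem:count} for $B'$ and time $t+2$. So $\|\Sigma\|_j\le C_j\sqrt\eps$. Markov's inequality, and~\eqref{eq:super} with parameter $\frac14\log(1/\eps)$, give
\[
\Pr(\text{at least $j-n_0$ marks})\le\Pr(\Sigma>\eps^{1/4})+\re\,\eps^{(j-n_0)/4}\le C_j\eps^{(j-n_0)/4}.
\]
Sum over $I$ and $B'$ and take $j$ large to get the first claim. For~\eqref{eq:sparse}, apply it with $(t+i',2^{i'}L)$ in place of $(t,L)$ and sum over $i'\ge i$.
\end{proof}

\section{Regeneration behind a shell}\label{sec:shell}

We cannot choose which hole is used next. However, if we keep a given ball empty for as long as possible, the process must eventually use a hole close to that ball. This allows any pattern to be laid down.

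\begin{lemma}\label{lem:pattern}
Let $0<b\le1/300$, $B^*:=B_{10b}$, $t_*:=\log(1/(50b))$, and fix $w$ with $|w|=100b$. Let $y_1,\ldots,y_m\in B^*$ have distinct distances from $w$. For every sufficiently small $\eta>0$ there is $c_*>0$ such that, for every state $U_0\supset B_{300b}$, the law of $B^*\setminus U(t_*)$ dominates $c_*$ times the law of $\{y_1',\ldots,y_m'\}$, where the $y_i'$ are independent and uniform in $B(y_i,\eta)$.
\end{lemma}
\begin{proof}
Order the points by decreasing distance from $w$. For small $\eta$ we have $B(y_i,\eta)\subset B^*$, and we can choose $r_i\in(90b,110b)$ with $r_i>|y_i-w|+2\eta$ and, for $i\ge2$, $r_i<|y_{i-1}-w|-\eta$. The balls $B^i:=B(w,r_i)$ are decreasing and initially empty. Fix Borel sets $A_i\subset B(y_i,\eta)$.

We impose requirements in stages. Throughout stage $i\le m$ the ball $B^i$ is empty, so $R_n\ge r_i$. Nothing is required of a step whose hole misses $B^i\cup B^*$. For any other step, put $h:=|z_n-w|+R_n-r_i$.

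If $h\le\eta$, then $H_n\supset B(w,r_i-\eta)\supset B(y_i,\eta)$. We require $x_n\in A_i$, which leaves $B^{i+1}$ empty, and pass to stage $i+1$.

If $h>\eta$, take a unit vector $e$ with $e\cdot(z_n-w)\ge\frac12|z_n-w|$, and put $z:=z_n+(R_n-\eta/4)e$. Then
\[
|z-w|\ge e\cdot(z-w)\ge r_i+h/2-\eta/4>r_i+\eta/4,
\]
so $B(z,\eta/4)\subset H_n\setminus B^i$. Since $d\ge2$, there are two such vectors $e$ at distance $\sqrt3$. The corresponding points $z$ are more than $20b+\eta$ apart, so one of the two balls $B(z,\eta/4)$ misses $B^*$. For this $z$ we require $x_n\in B(z,\eta/8)$, and call the step \emph{spare}.

In stage $m+1$, which lasts until time $t_*$, we have $R_n>50b$. We make every step whose hole meets $B^*$ spare in the same way, now avoiding only $B^*$.

Spare points lie in $B_3$ and are $\eta/8$-separated, so there are at most $C\eta^{-d}$ of them. Each spare requirement has conditional probability at least $c\eta^d$, and the requirement $x_n\in A_i$ has conditional probability at least $c|A_i|$. No $B^i$ can remain empty until time $t_*$, so if the requirements are met then all stages are completed. This happens with probability at least $c_*\prod_i(|A_i|/|B_\eta|)$, and then $B^*\setminus U(t_*)$ consists of one point in each $A_i$.
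\end{proof}

Given $b$ and an integer $J$ with $\re^{-J}<b$, choose the $y_i$ and $\eta$ so that every possible set $\{y_1',\ldots,y_m'\}$ avoids $B_{2b}$ and meets every ball of radius $\re^{-J}$ centred in $\{3b\le|x|\le7b\}$. We call these sets \emph{shells}. If $B^*\setminus U(t_*)$ is a shell, then no empty ball of radius greater than $\re^{-J}$ meets $\{4b\le|x|\le6b\}$. Hence \emph{between times $t_*$ and $J$, the steps inside $B_{4b}$ are independent of all the others, and their law depends only on the shell}.

\begin{proposition}\label{prop:mix}
The processes started from any two states $U,U'$ containing $0$ can be coupled, together with a random time $\tau$, so that they are synchronised on $B_{2^{t-\tau}}$ at every time $t\ge\tau$, and
\[
\Pr(\tau>t)\le C\bigl(V(U)+V(U')\bigr)\re^{-\beta t}.
\]
\end{proposition}
\begin{proof}
We observe the pair at multiples of an integer $J$, to be chosen. At each such time both processes will have their correct laws given the joint past. Put $V_j:=V(Z_{jJ})+V(Z'_{jJ})$. By~\eqref{eq:drift} there are $V_*,C_*>1$, not depending on $J$, such that the conditional mean of $V_{j+1}/V_j$ is always at most $C_*$, and is at most $\re^{-\gamma/2}$ if $V_j>V_*$. Call $j$ \emph{good} if $V_j\le V_*$. Both states then contain $B_{300b}$, where $300b:=V_*^{-1/\gamma}$.

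Run the processes independently until a good time, and then make an \emph{attempt}, which we describe with the clock reset to $0$. By Lemma~\ref{lem:pattern}, couple the evolutions up to $t_*$ so that with probability at least $c_*$ they produce the same shell. If they do not, the attempt fails at time $J$. If they do, give them the same steps inside $B_{4b}$ until time $J$. Then $Z_J$ and $Z_J'$ agree on $B_L$, where $L:=b\re^J/2$, and we continue with the coupling of Lemma~\ref{lem:couple}, taking $s_i=i$. If some $Z_{J+u}$ is not $2^uL$-sparse, the attempt fails at the next multiple of $J$. After a failure we start again.

The shell avoids $B_{2b}=B(0,4L\re^{-J})$. So~\eqref{eq:sparse}, applied to the process started at time $t_*$, bounds the probability of a violation with $u\ge i$ by $C2^{-i}/L$, where $C$ does not depend on $J$. Fix $J$ so that $\re^{-J}<b$ and $L\ge\max(L_0,2C)$. Then, given the past, an attempt never fails with probability at least $c_*/2$, and fails after more than $i$ time units with probability $O(2^{-i})$. It follows that the total duration $\Upsilon$ of the failed attempts has an exponential tail.

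Let $G_j$ be the number of good indices less than $j$. If the successful attempt has not begun before time $jJ$, then $G_j\le\Upsilon$. On the other hand, $V_j\re^{\gamma(j-G_j)/2}C_*^{-G_j}$ is a supermartingale and $V_j\ge1$. So $\Pr(G_j\le cj)\le V_0\re^{-\gamma j/4}$ for small enough $c$. The proposition follows, with $\tau$ equal to $J$ plus the starting time of the successful attempt.
\end{proof}

\section{Laws of large numbers}\label{sec:lln}

\subsection{Local statistics}

Let $Y_n:=(U(t_n)-z_n)/R_n$ be the state seen from the $n$th hole. A measurable function $h(u,Y)$ of $u\in[0,1)$ and a state $Y$ is \emph{$L$-local} if it depends on $Y$ only through $Y\cap B_L$. For such $h$ with $|h|\le1$, put
\[
G_t(y):=\re^{-dt}\sum_{t\le t_n<t+1}h(t_n-t,Y_n)\frac{\1{y\in H_n}}{|H_n|}.
\]
By Lemma~\ref{lem:count}, every moment of $G_t(y)$ is bounded uniformly.

\begin{proposition}\label{prop:lln}
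There are a constant $\lambda\ge1/\kappa$ and a law $\pi$ on complements of locally finite subsets of $\R^d$, depending only on $d$ and $f$, for which the following holds with
\begin{equation}\label{eq:nu}
\nu(h):=d\lambda\int_0^1\re^{du}\pi(h(u,\cdot))\ud u .
\end{equation}
Let $h$ be $L$-local with $|h|\le1$. For every state $U$ containing $0$,
\begin{equation}\label{eq:mean}
|\E_UG_t(0)-\nu(h)|\le CV(U)^{1/2}\re^{-\beta t},\text{ if }L+1\le2^{t/2}.
\end{equation}
If $U_0$ satisfies~\eqref{eq:boundary}, then for every Borel set $A\subset U_0$,
\begin{equation}\label{eq:L2}
\Bigl\|\int_AG_t(y)\ud y-\nu(h)|A|\Bigr\|_2\le C\re^{-\beta t},\text{ if }L\le\re^{t/10}.
\end{equation}
In~\eqref{eq:L2}, $C$ may depend on $U_0$, and $\beta$ on the exponent in~\eqref{eq:boundary}.
\end{proposition}
\begin{proof}
In the coupling of Proposition~\ref{prop:mix}, the two values of $G_t(0)$ are equal if $\tau\le t/2$ and $L+1\le2^{t/2}$. By the Cauchy--Schwarz inequality,
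\[
|\E_UG_t(0)-\E_{U'}G_t(0)|\le C(V(U)+V(U'))^{1/2}\re^{-\beta t}.
\]
Since $\E_UG_{t+u}(0)=\E_U\E_{Z_u}G_t(0)$, this bound and~\eqref{eq:drift} show that $\E_UG_t(0)$ is Cauchy as $t\to\infty$. Its limit $\nu(h)$ does not depend on $U$ and satisfies~\eqref{eq:mean}. We identify its form at the end.

For~\eqref{eq:L2}, let $t$ be large, and let $y,y'$ be at distance at least $\re^{-t/4}$ from each other and from $U_0^{\mathrm c}$. Condition on the history up to time $t/2$. By~\eqref{eq:drift} we have $\E V(Z_{t/2}^y)\le C$. So, by~\eqref{eq:mean}, the conditional mean of $G_t(y)-\nu(h)$ has $L^2$ norm $O(\re^{-\beta t})$, and likewise for $y'$.

Start two further copies of the process from $U(t/2)$. Couple them to the original by Lemma~\ref{lem:couple}, one around $y$ and one around $y'$, with rescaled radius $\re^{t/4}/10$ and the same windows. In each window they copy disjoint families of components, so the two copies are conditionally independent. By~\eqref{eq:sparse} they reproduce $G_t(y)$ and $G_t(y')$ respectively, except with probability $O(\re^{-t/4})$. Hence
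\[
\bigl|\E\bigl[(G_t(y)-\nu(h))(G_t(y')-\nu(h))\bigr]\bigr|\le C\re^{-\beta t}.
\]
The excluded pairs $(y,y')$ have measure $O(\re^{-\beta t})$ by~\eqref{eq:boundary}. Integrating gives~\eqref{eq:L2}.

Define $\lambda:=\nu(1)/(\re^d-1)$. Summing~\eqref{eq:L2} with $h=1$ over generations $t-1,t-2,\ldots$ gives
\begin{equation}\label{eq:g}
\Bigl\|\re^{-dt}\int_Ag_t(y)\ud y-\lambda|A|\Bigr\|_2\le C\re^{-\beta t}.
\end{equation}
The closed balls of radius $\re^{-t}$ about the first $T_t$ points cover $U_0$ apart from a set of volume $o(1)$. Taking $A=U_0$ therefore shows that $\kappa\lambda\ge1$.

Finally, \eqref{eq:mean} is uniform in $h$. So for each $L$, $\nu$ is a total variation limit of finite measures on pairs consisting of a time and a finite subset of $B_L$, and these limits are consistent in $L$. If $h$ vanishes for $u\ge1-s$, and $h^s$ is its translate by $s$ in the variable $u$, then $G_t$ computed for $h^s$ equals $\re^{ds}G_{t+s}$ computed for $h$. Thus $\nu(h^s)=\re^{ds}\nu(h)$, which forces the product form~\eqref{eq:nu}.
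\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Fix a small $\eps>0$. For each integer $j$, apply~\eqref{eq:g} and Chebyshev's inequality to the times $t\in[j,j+1]$ and the boxes whose corners lie on grids of mesh $\re^{-\eps j}$. There are $O(\re^{(2d+1)\eps j})$ cases. By the Borel--Cantelli lemma, and monotonicity in $t$ and $A$, almost surely
\[
\sup_A\Bigl|\re^{-dt}\int_Ag_t(y)\ud y-\lambda|A\cap U_0|\Bigr|=O(\re^{-\beta t}).
\]
In particular, $T_t=\lambda|U_0|\re^{dt}(1+O(\re^{-\beta t}))$. Since $T_{t_n}<n\le T_t$ for all $t>t_n$, we get $n\kappa R_n^d=\kappa\lambda|U_0|+O(n^{-\beta})$. Undoing the dilation gives the first claim, with $\mu:=\kappa\lambda$.

Let $A^-\subset A\subset A^+$ be obtained by moving the faces of $A$ by $2\re^{-t/2}$. Holes with $t_n\ge t/2$ have diameter at most $2\re^{-t/2}$. So the number of points inserted in $A$ before time $t$ lies between $\int_{A^-}g_t-T_{t/2}$ and $\int_{A^+}g_t+T_{t/2}$. This gives the second claim.
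\end{proof}

\subsection{The smallest spacing}

We use the Poisson limit theorem for adapted events~\cite{freedman}. It says that if, in a triangular array, the conditional probabilities have maximum tending to $0$ and sum tending to a constant, both in probability, then the number of occurrences is asymptotically Poisson with that constant as its mean.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix $x>0$ and define $s$ by $\kappa s^d=x|U_0|/n^2$. For $i\le n$, let $p_i$ be the probability, given the past and $H_i$, that $x_i$ falls within distance $s$ of an earlier inserted point. By~\eqref{eq:intensity}, the finitely many points discarded at the start may be ignored. Theorem~\ref{thm:lln} gives, almost surely,
\[
\sum_{i\le n}(s/R_i)^d\to\frac{x}{2\mu_d},\qquad\max_{i\le n}(s/R_i)^d=O(1/n).
\]
Let $J_i$ count the earlier inserted points in $B(z_i,2R_i)$. For large $n$ we have $p_i\le J_i(s/R_i)^d$. By Lemma~\ref{lem:count}, $\E\sum_{t_i<t}J_i^2=O(\re^{dt})$, so $\sum_{i\le n}J_i^2=O(n)$ in probability. In particular, $\max_ip_i\to0$ in probability.

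Call step $i$ \emph{$\eta$-regular} if $B(z_i,4R_i)\subset U_0$, and $B_{1+\eta}\setminus Y_i$ consists of $d+1$ points of the unit sphere at mutual distances greater than $2\eta$. For such a step, once $s<\eta R_i$, each of these points contributes approximately a half-ball, and
\[
p_i=\bigl(\tfrac{d+1}{2}+O(s/R_i)\bigr)(s/R_i)^d .
\]
By equidistribution, $B(z_i,4R_i)\subset U_0$ for all but $o(n)$ steps. Being a total variation limit, $\pi$ is carried by patterns with no point in $B_1$ and exactly $d+1$ on its boundary. So by~\eqref{eq:L2}, the limiting proportion of steps which are not $\eta$-regular tends to $0$ with $\eta$. By the Cauchy--Schwarz inequality, so does their contribution to $\sum p_i$. Hence $\sum_{i\le n}p_i\to(d+1)x/(4\mu_d)$ in probability, and $\Pr(m_n>s)\to\exp(-(d+1)x/(4\mu_d))$.
\end{proof}

\section{Quasi-compactness and an expansion of the mean}\label{sec:spectral}

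In this section all states are toral and contain $0$. Put $K:=12d$. For $L\ge L_0$ define
\[
\zeta_L:=\sup\{t\ge0:Z_t\text{ is not $2^tL$-sparse}\},\qquad
\delta_L(U):=\bigl(L^{-Kq}+\E_U2^{Kq\zeta_L}\bigr)^{1/q},
\]
where $\sup\emptyset=-\infty$. The quantity $\delta_L(U)\in(0,\infty]$ measures how far the outside of $B_L$ can affect the future near $0$. The definition and the Markov property give
\begin{equation}\label{eq:delta}
\Pr_U(\zeta_L\ge0)\le\delta_L(U)^q,\qquad \E_U\delta_{2^tL}(Z_t)^q\le2^{-Kqt}\delta_L(U)^q .
\end{equation}
For a measurable complex function $F$ on states, let $|F|_V:=\sup|F|/V$, and let $[F]$ be the least constant such that
\[
|F(U)-F(U')|\le[F]\,V(U)\,\delta_L(U)
\]
whenever $L\ge L_0$, $\delta_L(U)<\infty$, and $U,U'$ agree on $B_L$. Note that $a(U)=a(U')$ for such a pair. Let $\cB$ be the Banach space with norm $\|F\|:=|F|_V+[F]$. Write $P_tF(U):=\E_UF(Z_t)$.

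\begin{lemma}\label{lem:LY}
For $t\ge1$ we have $|P_tF|_V\le C|F|_V$ and $[P_tF]\le C2^{-Kt}[F]+C|F|_V$.
\end{lemma}
\begin{proof}
The first bound is~\eqref{eq:drift}. If $U,U'$ agree on $B_L$, use Lemma~\ref{lem:couple} with $t$ among the $s_i$ to get
\[
|P_tF(U)-P_tF(U')|\le[F]\E\bigl[V(Z_t)\delta_{2^tL}(Z_t)\bigr]+|F|_V\E\bigl[(V(Z_t)+V(Z'_t))\1{\zeta_L\ge0}\bigr].
\]
Now apply H\"older's inequality with exponents $p$ and $q$, then~\eqref{eq:drift} and~\eqref{eq:delta}.
\end{proof}

For $U$ on a torus of side at least $20L$, define a state $U^{[L]}$ on $\T_{20L}$ as follows. Its complement is the union of $B_{L+1}\setminus U$ and a fixed finite $\frac12$-dense subset of $\T_{20L}\setminus B_L$. Then $U^{[L]}$ agrees with $U$ on $B_L$, and depends only on $U\cap B_{L+1}$.

\begin{proposition}\label{prop:qc}
The essential spectral radius of $P_1$ on $\cB$ is less than $\re^{-0.7d}$.
\end{proposition}
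\begin{proof}
Let $t$ be a large multiple of $10$ and $L:=\re^{t/10}$; constants $C$ do not depend on $t$. Put $\Pi F(U):=F(U^{[L]})$, or $0$ if the torus has side less than $20L$. Define
\[
\cW F(U):=\1{a(U)\ge4L\re^{-t}}\,P_t\Pi F(U).
\]
The function $\Pi F$ takes equal values on states that agree on $B_{2L}$, and $\delta_{L'}\ge(2L)^{-K}$ for $L'\le2L$. So $[\Pi F]\le2(2L)^K|F|_V$, and Lemma~\ref{lem:LY} gives
\begin{equation}\label{eq:W}
\|\cW F\|\le C|F|_V .
\end{equation}

\emph{Approximation.} If $a(U)<4L\re^{-t}$, then $V(U)\ge c\re^{0.9\gamma t}$. In that case~\eqref{eq:drift} gives $|P_tF(U)|\le C\re^{-0.9\gamma t}|F|_VV(U)$. If $a(U)\ge4L\re^{-t}$, then~\eqref{eq:sparse} gives $\E_U\delta_L(Z_t)^q\le CL^{-Kq}$. In that case H\"older's inequality gives $|P_tF(U)-\cW F(U)|\le CL^{-K}[F]V(U)$. Together these show that $|(P_t-\cW)F|_V\le C\re^{-0.81dt}\|F\|$. Now write
\[
P_{1.1t}=\mathcal K+\mathcal E,\qquad\mathcal K:=P_{t/10}\cW,\qquad\mathcal E:=P_{t/10}(P_t-\cW).
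\]
By Lemma~\ref{lem:LY}, \eqref{eq:W} and the choice of $K$, we have $\|\mathcal E\|\le C\re^{-0.81dt}$.

\emph{Compactness.} If $a(U)\ge4L\re^{-t}$, the pattern $B_{L+1}\setminus Z_t$ consists of inserted points. Applying~\eqref{eq:intensity} afresh after each insertion shows that its $j$th factorial moment measure is at most $j!\,C^j$ times Lebesgue measure. So the law of the pattern is dominated by a measure $\varpi$ which does not depend on $U$: on $j$-point patterns, $\varpi$ is the image of $C^j$ times Lebesgue measure on $B_{L+1}^j$. The function $V$ is $\varpi$-integrable on each of these parts. Let $(F_i)$ be bounded in $\cB$. We have two facts.

(a) \emph{Some subsequence of $(\cW F_i)$ converges pointwise, to a limit in $\cB$.} Indeed, take a subsequence along which $\Pi F_i/V$ converges weak-$*$ in $L^\infty(\varpi)$. A pointwise limit of a bounded sequence in $\cB$ belongs to $\cB$.

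(b) \emph{If $F_i\to0$ pointwise, then $|\cW F_i|_V\to0$.} By H\"older's inequality, \eqref{eq:drift} and Lemma~\ref{lem:count}, the contribution of patterns with more than $j$ points is small for large $j$, uniformly in $i$. The remaining contribution is at most the $\varpi$-integral of $|\Pi F_i|$ over patterns with at most $j$ points, which tends to $0$ by dominated convergence.

The operators $P_s$ and $\cW$ preserve pointwise convergence of bounded sequences, and are bounded for $|\cdot|_V$. Using (a), (b) and~\eqref{eq:W} in turn, we see that any product of $\mathcal K$'s and $\mathcal E$'s containing at least three factors $\mathcal K$ is compact on $\cB$. So $(\mathcal K+\mathcal E)^n$ is a compact operator plus $O(n^2)$ terms, each containing at least $n-2$ factors $\mathcal E$. The essential spectral radius of $P_1^{1.1t}$ is therefore at most $\|\mathcal E\|$. Let $t\to\infty$, and note that $0.81/1.1>0.7$.
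\end{proof}

Let $A_t(U):=\E_Ug_t(0)$. Then $\E_UT_t=\int A_t(U-y)\ud y$.

\begin{proposition}\label{prop:expand}
There are $\rho\in(0,d/2)$, a finite set $\Theta\subset\{\frac12\le\Re\theta<1\}$, and non-zero polynomials $\Phi_\theta$ with coefficients in $\cB$, such that $E_t:=\sum_{\theta\in\Theta}\re^{d\theta t}\Phi_\theta(t)$ is real-valued and
\[
\|A_t-\lambda\re^{dt}-E_t\|\le C\re^{\rho t},\text{ for all }t\ge0 .
\]
\end{proposition}
\begin{proof}
For $s\le2$ we have $\|A_s\|\le C$. Indeed, $g_s(0)$ has bounded moments, and in the coupling of Lemma~\ref{lem:couple} its two values differ only if $\zeta_L\ge0$. The Markov property gives $A_{t+1}=A_t+\re^{dt}P_tA_1$. So for $t=u+j$, with $u\in[1,2)$ and $j\ge0$ an integer,
\begin{equation}\label{eq:cocycle}
A_t=A_u+\sum_{i=1}^j\re^{d(t-i)}P_{t-i}A_1 .
\end{equation}
By Proposition~\ref{prop:qc}, the spectrum of $\re^dP_1$ outside the disc of radius $\re^{0.3d}$ consists of finitely many eigenvalues of finite multiplicity. Choose $\rho\in(0.3d,d/2)$ so that none has modulus in $[\re^\rho,\re^{d/2})$. The spectral projection for the eigenvalues of modulus at least $\re^{d/2}$ is real, has finite rank, and commutes with every $P_t$, $t\ge1$. On its kernel, $\|\re^{dt}P_t\|\le C\re^{\rho t}$.

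On its range the operators $\re^{dt}P_t$ are invertible, and extend to a one-parameter group. This group is measurable, because point evaluations span the dual of the range. Hence it equals $\re^{t\mathcal A}$ for a matrix $\mathcal A$, whose eigenvalues have real part at least $d/2$. Summing the geometric series in~\eqref{eq:cocycle} gives $A_t=\re^{t\mathcal A}\Phi+O(\re^{\rho t})$ for some real $\Phi$ in the range.

Finally, summing~\eqref{eq:mean} over generations shows that $\re^{-dt}A_t(U)\to\lambda$ for each $U$. So the terms of $\re^{t\mathcal A}\Phi$ whose exponents have real part at least $d$ add up to $\lambda\re^{dt}$.
\end{proof}

\section{Completing the proof of the fluctuation theorem}\label{sec:clt}

\subsection{Martingale increments}

Let $U_0$ be toral; constants may now depend on $U_0$. By conditioning on a further initial period and rescaling, we may assume that ties almost surely never occur (Section~\ref{sec:count}). This is permissible because the limit law will not depend on $U_0$. For $F\in\cB$, define
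\[
IF(U):=\int_UF(U-y)\ud y,\qquad\Delta_nF:=IF(U_n/R_n)-\E\bigl(IF(U_n/R_n)\mid\cF_{n-1}\bigr).
\]
The integral converges because $\gamma<d$, and $\Delta_n$ annihilates constants. On $\{t_n<t\}$ we have $\E(T_t\mid\cF_n)=n+IA_{t-t_n}(U_n/R_n)$. Therefore
\begin{equation}\label{eq:doob}
T_t=IA_t(U_0)+\sum_{t_n<t}\Delta_nA_{t-t_n}.
\end{equation}
Since $U_n/R_n$ is a translate of $Y_n\setminus\{\xi_n\}$, the increment $\Delta_nF$ is $DF(Y_n,\xi_n)$ minus its conditional mean, where
\[
DF(Y,\xi):=\int\bigl[F((Y\setminus\{\xi\})-y)-F(Y-y)\bigr]\ud y .
\]
Let $D^LF(Y,\xi)$ be the same integral, restricted to $y\in B_L$ and with $Y^{[2L]}$ in place of $Y$. It depends on $Y$ only through $Y\cap B_{2L+1}$.

In the next two lemmas, $(F_u)$ is any jointly measurable family of real functions with $\|F_u\|\le1$, and $\sum^s$ denotes a sum over the steps of generation $s\ge0$. The bounds are uniform in the family and in $s$.

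\begin{lemma}\label{lem:increments}
For every $m\ge1$ we have $\E\sum^s|DF_{t_n}(Y_n,\xi_n)|^m\le C_m\re^{ds}$. If $L_0\le L\le\re^s/4$, then also
\[
\E\sum\nolimits^s\bigl|(DF_{t_n}-D^LF_{t_n})(Y_n,\xi_n)\bigr|^m\le C_m\re^{ds}L^{-m}.
\]
\end{lemma}
\begin{proof}
For a point $y$, let $\delta_L^*(y)$ and $V^*(y)$ be the suprema of $\delta_L$ and $V$ over the states $(U_{n-1}-y)/R_n$ and $(U_n-y)/R_n$, for $n$ in generation $s$. Let $\Xi$ be the supremum of $2^{Kqv}$ over those $v\ge0$ for which $Z^y_{u+v}$ fails to be $2^vL$-sparse for some $u\in[s,s+1]$, or $0$ if there are none. Then
\[
\delta_L^*(y)^q\le L^{-Kq}+\sup_n\E(\Xi\mid\cF_n).
\]
Lemma~\ref{lem:sparse}, with $n_0=\#U_0^{\mathrm c}$, gives $\|\Xi\|_m\le C_mL^{-Kq}$. By Doob's inequality, $\|\delta_L^*(y)\|_m\le C_mL^{-K}$ for all $m$.

Now measure lengths in units of $\re^{-s}$. We have $V^*(y)\le CV(Z^y_{s+1})$. As $\gamma p<d$, the integral of $(V^*)^p$ over a unit cube is at most $C$ times the number of points of $U(s+1)^{\mathrm c}$ within distance $1$ of the cube. This number has bounded moments by Lemma~\ref{lem:count}. So H\"older's inequality gives, for every unit cube $\square$ and all $m$,
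\begin{equation}\label{eq:cube}
\Bigl\|\int_\square V^*\Bigr\|_m\le C_m,\qquad\Bigl\|\int_\square V^*\delta_L^*\Bigr\|_m\le C_mL^{-K}.
\end{equation}

Cover the torus by $O(\re^{ds})$ unit cubes, and consider the steps of generation $s$ centred in one of them, $\square_0$. Their number has bounded moments, so it suffices to bound the suprema over these steps in every $L^m$. The integrand of $DF_{t_n}$ is always at most $2V^*$ in modulus. On a cube at a large distance $r$ from $\square_0$, the two states in the integrand agree on $B_{cr}$, so it is at most $V^*\delta^*_{cr}$. Summing~\eqref{eq:cube} over cubes proves the first claim, and shows that restricting the integral to $B_L$ costs $O(L^{d-K})$. On $B_L$, replacing $Y_n$ by $Y_n^{[2L]}$ changes the integrand by at most $2V^*\delta_L^*$, which again costs $O(L^{d-K})$.
\end{proof}

\begin{lemma}\label{lem:variance}
There is a bounded non-negative quadratic form $Q$ on the real functions in $\cB$, depending only on $d$ and $f$, such that
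\[
\E\Bigl|\re^{-ds}\sum\nolimits^s\E\bigl((\Delta_nF_{t_n})^2\mid\cF_{n-1}\bigr)-|U_0|\int_0^1\re^{du}Q(F_{s+u})\ud u\Bigr|\le C\re^{-\beta s}.
\]
\end{lemma}
\begin{proof}
Put $h_F^L(Y):=\min\{L,\Var D^LF(Y,\xi_1)\}$ and $Q_L(F):=d\lambda\,\pi(h_F^L)$. By Lemma~\ref{lem:increments} with $m=2$ and $m=4$, replacing each conditional variance by $h^L_{F_{t_n}}(Y_n)$ changes the normalised sum by $O(1/L)$ in $L^1$. Apply~\eqref{eq:L2}, with $A=U_0$, to $h^L_{F_{s+u}}(Y)/L$. Provided that $2L+1\le\re^{s/10}$, we obtain the stated estimate with $Q_L$ in place of $Q$ and with error $C(L^{-1}+L\re^{-\beta s})$.

Take a constant family and let $s\to\infty$. This shows that $Q_L(F)$ is within $C/L$ of a limit $Q(F)$, for $\|F\|\le1$. It also shows that $Q(F)$ is a fixed multiple of $\lim_s\re^{-ds}\E\sum^s(\Delta_nF)^2$, so $Q$ extends to a bounded non-negative quadratic form. Finally, choose $L=\re^{\eps s}$ with $\eps$ small.
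\end{proof}

\subsection{The Gaussian limit}

We use the martingale central limit theorem in the following form~\cite[Corollary~3.1]{hallheyde}. If the conditional variances in a martingale array have sum converging in probability to a constant, and the fourth moments of the increments have sum tending to $0$, then the martingale is asymptotically normal with that variance.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{The oscillating terms.} The real and imaginary parts of the coefficients of the $\Phi_\theta$ span a finite-dimensional space. Split it into the null space of $Q$ and a complement, on which $Q$ is positive definite. Let $E''_t$ be the component in this complement of the terms of $E_t$ with $\Re\theta=\frac12$, and let $E'_t:=E_t-E''_t$.

Expanding $E'_{t-t_n}$ expresses $\sum_{n\ge1}\Delta_nE'_{t-t_n}$ as a finite linear combination of terms
\[
\re^{d\theta t}t^j\sum_{n\ge1}\re^{-d\theta t_n}t_n^i\,\Delta_n\Phi ,
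\]
in which either $\Re\theta>\frac12$, or $\Re\theta=\frac12$ and the real and imaginary parts of $\Phi$ are null for $Q$. The variance contributed to such a series by generation $s$ is exponentially small in $s$. In the first case this follows from Lemma~\ref{lem:increments}, and in the second from Lemma~\ref{lem:variance}. So each series converges in $L^2$, and there are random polynomials $\widetilde W_\theta$ with
\[
IE_t(U_0)+\sum_{n\ge1}\Delta_nE'_{t-t_n}=\sum_{\theta\in\Theta}\re^{d\theta t}\widetilde W_\theta(t).
\]
Put $\Psi_u:=A_u-\lambda\re^{du}-E_u$ for $u>0$, and $\Psi_u:=-E'_u$ for $u\le0$. By~\eqref{eq:doob} and Proposition~\ref{prop:expand},
\begin{equation}\label{eq:split}
T_t-\lambda|U_0|\re^{dt}-\sum_{\theta\in\Theta}\re^{d\theta t}\widetilde W_\theta(t)
=\sum_{n\ge1}\Delta_n\Psi_{t-t_n}+\sum_{t_n<t}\Delta_nE''_{t-t_n}+O(\re^{\rho t}).
\end{equation}

\emph{The first sum.} Divide it by $\re^{dt/2}$ and group its terms into generations $t-j$, $j\in\Z$. Generation $t-j$ has variance at most $C\re^{-c|j|}$. For $j\ge1$ this holds because $\|\Psi_u\|\le C\re^{\rho u}$ with $\rho<d/2$. For $j\le0$ it holds by the two cases considered above. For fixed $j$, Lemma~\ref{lem:variance} shows that the conditional variance of this generation converges to $|U_0|\int_{j-1}^j\re^{-du}Q(\Psi_u)\ud u$. By Lemma~\ref{lem:increments}, its fourth moments have sum $O(\re^{-dt})$. Apply the martingale central limit theorem to the generations with $|j|\le j_0$, and let $j_0\to\infty$. The normalised first sum is thus asymptotically normal with variance $|U_0|\sigma_0^2$, where
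\[
\sigma_0^2:=\int_\R\re^{-du}Q(\Psi_u)\ud u<\infty .
\]

\emph{The case $E''\not\equiv0$.} Let $j$ be the highest power of $u$ in $E''_u$, and put $k:=2j+1$. The coefficient of $u^j$ in $\re^{-du/2}E''_u$ is a non-zero trigonometric polynomial, with values in a space on which $Q$ is positive definite. Hence $\int_0^t\re^{-du}Q(E''_u)\ud u\sim\sigma_1^2t^k$ for some $\sigma_1>0$. By Lemma~\ref{lem:variance}, the conditional variance of the second sum in~\eqref{eq:split} is $|U_0|\re^{dt}$ times this integral, up to an error $O(\re^{dt}t^{2j})$ in $L^1$. By Lemma~\ref{lem:increments}, its fourth moments have sum $O(\re^{2dt}t^{4j})$. So the right-hand side of~\eqref{eq:split}, divided by $\re^{dt/2}t^{k/2}$, is asymptotically normal with variance $|U_0|\sigma_1^2$.

\emph{The case $E''\equiv0$.} Put $k:=0$. We must show that $\sigma_0>0$. Suppose not. Then $Q(E_u)=0$ for almost all $u<0$, and so for all $u$ by analyticity. It follows that $Q(A_u)=0$ for almost all $u>0$. By~\eqref{eq:doob} and Lemma~\ref{lem:variance}, for every fixed $s>0$,
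\begin{equation}\label{eq:degenerate}
\E\Var(T_t\mid\text{history up to time }t-s)=o(\re^{dt}).
\end{equation}
By~\eqref{eq:drift} there is $b>0$ such that $\Pr(Z_u^y\supset B_{300b})\ge\frac12$ whenever $\dist(y,U_0^{\mathrm c})\ge\re^{-u}$. Fix shells for this $b$ and some $J$, as in Section~\ref{sec:shell}. With $u=t-J$, choose $c\re^{dt}$ such points $y$ at mutual distances at least $2\re^{-u}$, and condition on the history up to time $u+t_*$. The numbers of further steps before time $t$ inside the shells that have formed about these points are independent of each other and of the number of remaining steps.

Each of these numbers has positive variance, because it is finite but unbounded. To see this, take a strictly decreasing sequence of concentric empty balls inside the shell, all of radius greater than $\re^{-t}$. While the $i$th ball is empty, the next hole inside the shell is larger than the $(i+1)$st ball, so its point misses that ball with positive probability. By Lemma~\ref{lem:pattern}, each $y$ therefore contributes at least a fixed positive amount to the expected conditional variance. This contradicts~\eqref{eq:degenerate} with $s=J-t_*$.

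\emph{Inversion.} On the unit torus, time $t$ corresponds to the volume $v=\kappa\re^{-dt}/|U_0|$, and $N_v-T_t$ is the number of discarded steps. This proves the main assertion, with $\sigma^2=\kappa\sigma_0^2$ if $k=0$ and $\sigma^2=\kappa\sigma_1^2d^{-k}$ otherwise. If $\Theta$ is empty, take $v=\mu/n+xn^{-3/2}$. Then $\Pr(M_n\le v)=\Pr(N_v\le n)$ and $\sqrt v\,(n-\mu/v)\to x/\sqrt\mu$, which gives the last assertion.
\end{proof}

\appendix
\section{The limiting constant in high dimensions}\label{sec:rogers}

\begin{proof}[Proof of Theorem~\ref{thm:rogers}]
Work on the unit torus. After $n$ steps, the closed balls of volume $M_n$ about the initial and inserted points lift to a covering of $\R^d$ of density $(n+O(1))M_n$. Every covering of $\R^d$ by equal balls has density at least $cd$~\cite{cfr}. This gives the lower bound.

For the upper bound, discard finitely many steps so that all holes are small. Fix $\eps\in(0,\frac12]$ and put $r_j:=(1-\eps/(3d))^j$. Let $\mathcal C_j$ consist of the balls of radius $r_{j+2}$ centred on a maximal $(r_{j+1}-r_{j+2})$-separated set. By volume,
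\[
\#\mathcal C_j\le(6d/\eps)^d/(\kappa r_{j+1}^d).
\]
If $r_{j+1}<R_i\le r_j$, choose a ball $O_i\in\mathcal C_j$ contained in $H_i$; then $|O_i|\ge(1-\eps)|H_i|$. Put $\hat g_n:=\sum_{i\le n}\mathbf 1_{O_i}/|H_i|$ and $\Lambda_i:=\int_{O_i}\hat g_{i-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
(1-\eps)^2n^2\le\int\hat g_n^2\le\sum_{i\le n}\frac{2\Lambda_i+1}{|H_i|}.
\end{equation}

Fix a ball $O\in\mathcal C_j$. The increment of $\int_O\hat g_i$ is at most the conditional probability that $x_i\in O$. So $\1{O\subset U_i}\exp(\int_O\hat g_i)$ is a supermartingale, and the probability that $O$ is still empty when $\int_O\hat g_i$ first exceeds $x$ is at most $\re^{-x}$. Each later step with $O_i=O$ puts a point in $O$ with probability at least $\frac12$. Hence $\E\#\{i:O_i=O,\ \Lambda_i>x\}\le2\re^{-x}$.

Define $\Lambda$ by $\re^\Lambda=(6d/\eps)^d/\eps$, and take $v=\kappa r_J^d$ and $n=N_v$. Integrating over $x>\Lambda$ and summing over balls gives
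\[
\E\sum_{i\le n}\frac{(\Lambda_i-\Lambda)^+}{|H_i|}\le\sum_{j<J}\frac{2\eps}{(\kappa r_{j+1}^d)^2}\le\frac4{v^2}.
\]
By Theorem~\ref{thm:lln}, $vn\to\mu_d$ and $v^2\sum_{i\le n}|H_i|^{-1}\to\mu_d/2$ almost surely as $J\to\infty$. Multiply~\eqref{eq:energy} by $v^2$ and apply Fatou's lemma to get $(1-\eps)^2\mu_d^2\le(\Lambda+\frac12)\mu_d+8$. Since $\mu_d\ge1$, it follows that $\mu_d\le(\Lambda+9)/(1-\eps)^2$. The choice $\eps=1/\log d$ completes the proof.
\end{proof}

\end{document}
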